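\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A Converse and a Sharp Form of Billingsley's Theorem\\ for Arithmetic Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Choose an element uniformly from those of norm at most $x$ in a normed arithmetic semigroup, and rank the scaled log norms $\log|p|/\log x$ of its prime factors. Arratia, Kochman and Miller gave growth conditions under which this sequence converges to the Poisson-Dirichlet process PD($\theta$).

We prove a converse with no hypothesis on the semigroup. If the largest term has any limit law, then the whole sequence converges to PD($\theta$) for some $0\le\theta\le\infty$. If $0<\theta<\infty$, the primes must obey the Mertens law $\sum_{|p|\le x}|p|^{-\rho}\log|p|\sim\theta\log x$ for some $\rho>0$.

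We then show that this law is sufficient under Chebyshev's upper bound $\pi(x)\ll x^\rho/\log x$, also with multiplicative weights. For every $\theta$, sufficiency fails if the bound is relaxed by any factor tending to infinity.
\end{abstract}

\section{Introduction}

This paper determines which limit laws can occur for the large prime factors of a random element of a normed arithmetic semigroup $\cS$, and gives a sharp condition for them to occur.

Let $\nu_\cS(x)$ and $\pi_\cS(x)$ count the elements and the primes of norm at most $x$. Choose $s$ uniformly from these elements, write $s=p_1p_2\cdots$ with $|p_1|\ge|p_2|\ge\cdots$, and put
$$
L(x)=(L_1(x),L_2(x),\dots),\qquad L_i(x)=\frac{\log|p_i|}{\log x},
$$
padded with zeros. Limits are taken as $x\to\infty$ through real values. For the ordinary integers, Billingsley \cite{Bil} proved that $L(x)\Rightarrow{\rm PD}(1)$. Arratia, Kochman and Miller \cite[Theorem 2]{AKM} obtained PD(1) when $\nu_\cS(x)=cx+O(x^{1-\delta})$, and PD($\theta$) when $\pi_\cS(x)=\theta x/\log x+O(x/\log^{1+\delta}x)$.

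Let $\rho\in[0,\infty]$ be the abscissa of convergence of $\zeta(\sigma)=\sum_s|s|^{-\sigma}$. The two conditions that concern us are the Mertens law
\begin{equation}\label{M}
\sum_{|p|\le x}\frac{\log|p|}{|p|^{\rho}}\sim\theta\log x
\end{equation}
and the Chebyshev upper bound
\begin{equation}\label{C}
\pi_\cS(x)\ll x^\rho/\log x .
\end{equation}
Theorems \ref{converse} and \ref{direct} together say the following. \emph{If $L_1(x)$ converges in distribution, then $L(x)\Rightarrow{\rm PD}(\theta)$ for some $\theta\in[0,\infty]$. If $0<\theta<\infty$, then $0<\rho<\infty$ and \eqref{M} holds. Conversely, for such $\theta$ and $\rho$, \eqref{M} and \eqref{C} imply $L(x)\Rightarrow{\rm PD}(\theta)$.}

The sufficient conditions involve no prime number theorem and no error term, and they allow $\nu_\cS$ to oscillate. It is natural to hope that \eqref{C} could be dropped, but this is false. In addition to the two theorems above, we give
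\begin{itemize}
\item a necessary and sufficient condition valid in every semigroup, which uses only the first of the multi-intensities of \cite{AKM} (Lemma \ref{main});
\item a PD($\theta$) limit whenever $\nu_\cS(x)\sim x^\rho(\log x)^{\theta-1}\ell(\log x)$ with $\ell$ slowly varying, with no assumption on the primes (Corollary \ref{regvar});
\item an extension of the direct theorem to multiplicative weights (Theorem \ref{weights}); and
\item for every $\theta>0$ and every $\omega(x)\to\infty$, a semigroup that satisfies \eqref{M}, and satisfies \eqref{C} up to the factor $\omega(x)$, in which $L_1(x)$ has no limit law (Theorem \ref{sharp}).
\end{itemize}
When \eqref{C} fails, our exact criterion involves $\nu_\cS$ as well as the primes. We do not obtain rates of convergence.

The closest work since \cite{AKM} is that of Elboim and Gorodetsky \cite{EG}. They prove a PD($\theta$) limit for integers with multiplicative weights, assuming a weighted prime number theorem with an error term. Theorem \ref{weights} contains that result. De Lauri, Fretwell and Ye \cite{DFY} prove Dickman's law for semigroups with a power saving in the asymptotics of $\nu_\cS$. Bharadwaj and Rodgers \cite{BR} apply the criterion of \cite{AKM} to sequences with level of distribution one. For graded structures of a given exact size, Barbour and Nietlispach \cite{BN} allow the component counts to oscillate, assuming uniformly convergent block averages and a coupling condition. These results all give sufficient conditions, and we know of no earlier converse.

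Several of our tools are borrowed. Lemma \ref{main} uses the size-biased sampling of Donnelly and Grimmett \cite{DG} and the one-sided inequalities of \cite{AKM}. The last step of the converse is an asymptotic form of Lukacs' characterization of the gamma law \cite{Luk}. For ordinary primes, \eqref{M} is the hypothesis of Wirsing's mean value theorem \cite{Wir}. The Fourier argument of Section \ref{secdirect} follows the method of Hal\'asz \cite{Hal}, which Debruyne, Maes and Vindas \cite{DMV} developed for Beurling systems under a Chebyshev bound and a density hypothesis. The counterexample is modelled on Riesz products.

\section{Probability Background}

\subsection{PD($\theta$) and GEM($\theta$)}

For $0<\theta<\infty$ let $\beta_\theta(dy)=\theta(1-y)^{\theta-1}dy$ on $(0,1)$, and let $Y_1,Y_2,\dots$ be independent with law $\beta_\theta$. The sequence
$$
Y_1,\quad(1-Y_1)Y_2,\quad(1-Y_1)(1-Y_2)Y_3,\quad\dots
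$$
is GEM($\theta$), and its decreasing rearrangement is PD($\theta$). The points of PD($\theta$) are almost surely distinct and have intensity $\beta_\theta(dy)/y$; see \cite{ABT}. In particular the expected sum of their squares is $1/(1+\theta)$. We write PD($0$) and PD($\infty$) for the point masses at $(1,0,0,\dots)$ and $(0,0,\dots)$. Convergence of sequences refers to the product topology.

\subsection{Compound Poisson Sums}

\begin{lemma}\label{anti}
Let $\Sigma$ be compound Poisson with total rate $\Lambda$ and all jumps at least $l>0$. Then $\p(\Sigma\in I)\ll\Lambda^{-1/2}$ for every interval $I$ of length less than $l$.
\end{lemma}
\begin{proof}
Write $\Sigma=S_K$, where $S_n$ is a sum of $n$ independent jumps and $K$ is an independent Poisson variable of mean $\Lambda$. At most one $S_n$ lies in $I$. Hence $\p(\Sigma\in I)\le\max_n\p(K=n)\ll\Lambda^{-1/2}$.
\end{proof}

We also use Karamata's theorem \cite[Theorem 1.7.1]{BGT}: for a measure $U$ on $[0,\infty)$, $a>0$ and $\ell$ slowly varying, $U([0,t])\sim t^a\ell(t)/\Gamma(a+1)$ if and only if $\int e^{-u/T}U(du)\sim T^a\ell(T)$.

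\section{Convergence to PD($\theta$)}

\subsection{Preliminaries}\label{prelim}

A \emph{normed arithmetic semigroup} \cite{Kno} is the free commutative monoid on a nonempty set of primes, with a multiplicative norm such that only finitely many elements have norm below any given bound. Put
$$
t=\log x,\qquad u_p=\log|p|,\qquad \cS_t=\{s:\log|s|\le t\},\qquad N(t)=|\cS_t|,
$$
and let $\p_t,\e_t$ refer to the uniform law on $\cS_t$. Given $p\mid s$, the cofactor $s/p$ is uniform on $\cS_{t-u_p}$. The intensity of the distinct prime factors is the measure
$$
\iota_t=\sum_p\frac{N(t-u_p)}{N(t)}\,\delta_{u_p/t}
$$
on $(0,1]$. The measure $y\,\iota_t(dy)$ has mass at most $1$.

For $\sigma>\rho$, the \emph{zeta law} gives $s$ probability $|s|^{-\sigma}/\zeta(\sigma)$. Under it the multiplicities of the primes are independent geometric variables. That of $p$ can be written $\sum_k kK_{p,k}$, with the $K_{p,k}$ independent Poisson variables of means $|p|^{-k\sigma}/k$. Thus $\log|s|$ is compound Poisson, with mean $g(\sigma):=-\zeta'(\sigma)/\zeta(\sigma)$ and variance $-g'(\sigma)$. Put
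$$
Q_j(\sigma)=\sum_pu_p^j|p|^{-\sigma}.
$$

Suppose $0<\rho<\infty$. The terms with $k\ge2$ then contribute $O(1)$ to each derivative of $\log\zeta$, so the $j$th cumulant of $\log|s|$ is $Q_j(\sigma)+O(1)$. By Karamata's theorem, \eqref{M} is equivalent to $g(\rho+1/T)\sim\theta T$. By partial summation, \eqref{M} implies
\begin{equation}\label{Mcons}
Q_j(\rho+1/T)\sim\theta(j-1)!\,T^j,\qquad\sum_{at<u_p<bt}|p|^{-\rho}\to\theta\log\frac ba .
\end{equation}
Replacing the norm by its $\rho$th power lets us assume $\rho=1$ when convenient.

\subsection{The Main Lemma}

\begin{lemma}\label{main}
Let $\cS$ be arbitrary and $0<\theta<\infty$. Then $L\Rightarrow{\rm PD}(\theta)$ if and only if
\begin{equation}\label{one}
\liminf_{t\to\infty}\iota_t((a,b))\ge\int_a^b\frac{\beta_\theta(dy)}y\qquad\text{for all }0<a<b<1 .
\end{equation}
\end{lemma}
\begin{proof}
The number of distinct coordinate values in $(a,b)$ is a lower semicontinuous function of $L$, and its mean is at most $\iota_t((a,b))$. So \eqref{one} is necessary.

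Now assume \eqref{one}. Since $y\,\iota_t(dy)$ has mass at most $1$, it converges weakly to $\beta_\theta$. Given $s$, select each distinct prime divisor $p$ with probability $u_p/t$, and select nothing with the remaining probability. For $s'\in\cS_{t-u_p}$, the probability that $s=ps'$ and $p$ is selected is $u_p/(tN(t))$. So $Y_1=u_p/t$ has the (defective) law $y\,\iota_t(dy)$, and given $p$ the cofactor is uniform on $\cS_{t(1-Y_1)}$.

The selection succeeds with probability tending to $1$, and $t(1-Y_1)\to\infty$ in probability. We may therefore repeat it on the cofactor. By induction, $(Y_1,\dots,Y_k)$ converges to $k$ independent variables of law $\beta_\theta$. The $k$ selected values $u_p/t$ thus converge to the first $k$ coordinates of GEM($\theta$). The unselected values sum to at most $\prod_{i\le k}(1-Y_i)$, whose mean tends to $(\theta/(1+\theta))^k$. Ranking and letting $k\to\infty$ finishes the proof.
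\end{proof}

\begin{corollary}\label{regvar}
If $\nu_\cS(x)\sim x^\rho(\log x)^{\theta-1}\ell(\log x)$, where $\rho,\theta>0$ and $\ell$ is slowly varying, then $L\Rightarrow{\rm PD}(\theta)$.
\end{corollary}
\begin{proof}
Take $\rho=1$. The function $F(t)=e^{-t}N(t)$ is regularly varying of index $\theta-1$, and its Laplace transform is $\zeta(1+z)/(1+z)$. Karamata's theorem, applied to $F(t)$ and $tF(t)$, gives $g(1+z)\sim\theta/z$, and hence \eqref{M}. Uniformly for $y=u_p/t\in(a,b)$ we have $N(t-u_p)/N(t)\sim|p|^{-1}(1-y)^{\theta-1}$. Now \eqref{Mcons} gives \eqref{one}.
\end{proof}

\section{Converse Billingsley}

\subsection{Growth of the Semigroup}

We first show that, unless one prime dominates, $\cS$ grows at most exponentially and $\zeta$ diverges at $\rho$.

\begin{lemma}\label{growth}
Suppose that $\cS$ has infinitely many primes and that $\liminf\p_t(L_1\le1-3\delta)>0$ for some $0<\delta\le1/4$. Then $\rho<\infty$, and $\zeta(\sigma)\to\infty$ as $\sigma\downarrow\rho$.
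\end{lemma}
\begin{proof}
Fix $d$ primes, with $u_p\le U$ for each of them. Since $N$ is nondecreasing,
$$
tN(t)\ge\sum_{s\in\cS_t}\log|s|=\sum_pu_p\sum_{k\ge1}N(t-ku_p)\ge d\int_0^{t-U}N(v)\,dv .
$$
Hence $\e_t(t-\log|s|)=\int_0^tN(v)\,dv/N(t)\le t/d+U$. As $d$ is arbitrary, $\log|s|/t\to1$ in probability.

Suppose $L_1\le1-3\delta$ and $\log|s|\ge(1-\delta)t$. Multiply prime factors of $s$, largest first, until the log norm reaches $\delta t$. This gives a divisor $s_1$ with $\delta t\le\log|s_1|\le(1-\delta)t$. So there is a constant $C$ such that, for large $t$,
$$
N(t)\le C\sum_{\delta t\le\log|s_1|\le(1-\delta)t}N(t-\log|s_1|).
$$
For $\sigma>0$ put $I(a,b)=\int_a^be^{-\sigma t}N(t)\,dt$. Then $\sum_{a\le\log|s|\le b-1}|s|^{-\sigma}\le e^\sigma I(a,b)$. Integrating the last display gives, for large $T$ and all $T'\ge T$,
$$
I(T,T')\le Ce^\sigma\bigl(I(\delta T,T)+I(T,T')\bigr)^2 .
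$$
Suppose that
\begin{equation}\label{boot}
4Ce^\sigma I(\delta T,T)<1 .
\end{equation}
Then $I(T,T')$ can never equal $I(\delta T,T)$. By continuity in $T'$ it stays below this value, so $\zeta(\sigma)=\sigma I(0,\infty)<\infty$.

For a fixed large $T$, \eqref{boot} holds when $\sigma$ is large, so $\rho<\infty$. If $\rho>0$ and $\zeta(\rho)<\infty$, then \eqref{boot} holds at $\sigma=\rho$ for some large $T$. It then holds for a slightly smaller $\sigma$, which is impossible. Hence $\zeta(\rho)=\infty$, and this is trivially true if $\rho=0$.
\end{proof}

\subsection{All Limits are Poisson-Dirichlet}

\begin{theorem}\label{converse}
Let $\cS$ be any normed arithmetic semigroup for which $L_1(x)$ converges in distribution. Then $L(x)\Rightarrow{\rm PD}(\theta)$ for some $\theta\in[0,\infty]$. If $0<\theta<\infty$, then $0<\rho<\infty$ and \eqref{M} holds.
\end{theorem}
\begin{proof}
Let $\lambda$ be the limit law of $L_1$. If $\lambda$ is $\delta_0$ or $\delta_1$, then $L$ converges to PD($\infty$) or PD($0$). Assume that it is neither. Then there are infinitely many primes, and Lemma \ref{growth} applies. Write $\sigma=\rho+1/T$ with $T\to\infty$.

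\emph{Step 1: randomizing $t$.} Draw $s$ from the zeta law, and let $\tau$ be $\log|s|$ plus an independent exponential variable of rate $\sigma$. The pair $(s,\tau)$ has density $\sigma e^{-\sigma t}/\zeta(\sigma)$ on $\{\log|s|\le t\}$. So, given $\tau=t$, the element $s$ is uniform on $\cS_t$. Since $\zeta(\sigma)\to\infty$, we have $\tau\to\infty$ in probability, and $g(\sigma)\to\infty$. With $\kappa_j(t)=\int y^j\iota_t(dy)\in[0,1]$,
\begin{equation}\label{mix}
Q_j(\sigma)=\e\sum_{p\mid s}u_p^j=\e\,[\tau^j\kappa_j(\tau)] .
\end{equation}
Hence all limit points of $Q_j/\e\tau^j$ lie between $\liminf\kappa_j(t)$ and $\limsup\kappa_j(t)$.

\emph{Step 2: the order of $g$.} We have $\e_tL_1^2\le\kappa_2(t)\le\e_tL_1$. So, for some $c>0$ and all large $T$,
\begin{equation}\label{twosided}
c\,\e\tau^2\le Q_2\le(1-c)\,\e\tau^2 .
\end{equation}
It follows that $-g'\ge Q_2\ge cg^2$. That is, $(1/g)'\ge c$, and so $g\ll T$. If $\rho$ were $0$, then $g/T=\sum_p\sigma u_p/(e^{\sigma u_p}-1)$ would tend to infinity. Therefore $\rho>0$, and
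\begin{equation}\label{second}
g=Q_1+O(1),\qquad-g'=Q_2+O(1),\qquad\e\tau^2\sim g^2+Q_2 .
\end{equation}
The upper bound in \eqref{twosided} now gives $Q_2\ll g^2$. Thus $(1/g)'\asymp1$, and $Q_1\sim g\asymp T$.

\emph{Step 3: $\lambda$ has no atoms and charges every neighborhood of $0$.} The primes with $u_p\le T/C$ contribute at most $eQ_1(\rho+C/T)\ll T/C$ to $Q_1(\sigma)$. Those with $u_p>CT$ contribute at most $e^{-C/2}Q_1(\rho+1/(2T))\ll e^{-C/2}T$. So for a large fixed $C$,
\begin{equation}\label{spread}
\sum_{T/C<u_p\le CT}|p|^{-\rho}\gg1 .
\end{equation}
Applying this at many scales gives, for each fixed $0<\delta\le1$,
\begin{equation}\label{many}
\lim_{\eps\to0}\ \liminf_{T\to\infty}\sum_{\eps T<u_p\le\delta T}|p|^{-\sigma}=\infty .
\end{equation}

Let $X$ be the largest $u_p$ with $p\mid s$, or $0$ if $s=1$. By Step 1, $X/\tau\Rightarrow\lambda$. By \eqref{many} and $\e\tau\ll T$, the event $E_\delta=\{X>\delta T,\ \tau\le T/\delta\}$ has $\liminf_T\p(E_\delta)\to1$ as $\delta\to0$. On $E_\delta$ we have $X/\tau\ge\delta^2$, so $\lambda(\{0\})=0$.

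Fix $y>0$. On $E_\delta$, the inequality $|X/\tau-y|<\eps$ forces $|\tau-X/y|<\eps T/(\delta y)$. Condition on the $K_{p,k}$ with $u_p>\delta T$, which determine $X$ when $X>\delta T$. The variable $\tau$ still has the independent summand $\sum u_pK_{p,1}$, taken over $3\eps T/(\delta y)<u_p\le\delta T$. Apply Lemma \ref{anti} and \eqref{many}, letting $T\to\infty$, then $\eps\to0$, then $\delta\to0$. This gives $\lambda(\{y\})=0$.

Next, $s$ has no prime factor with $u_p>CT$ with probability at least $\exp(-2Q_1/(CT))\gg1$. Independently, by \eqref{spread}, it has at least $n$ prime factors with $T/C<u_p\le CT$ with probability $\gg_n1$. When both occur, $X/\tau\le C^2/n$. Therefore $R(y):=\lambda([0,y])$ is continuous, and positive for $y>0$.

\emph{Step 4: $\iota_t$ converges.} Let $\lambda_t$ be the law of $L_1$ under $\p_t$. Since $R$ is continuous, the distribution function of $\lambda_t$ converges to $R$ uniformly. Let $y=u_p/t\in[a,b]\subset(0,1)$, and condition on $p\mid s$. The probability that all prime factors of $s/p$ have norm at most $|p|$ is then $R(y/(1-y))+o(1)$, uniformly. The same is true with strict inequality. These two events bound the contribution of $p$ to $\lambda_t$ from above and below, so
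$$
\lambda_t(dy)=\bigl(R(y/(1-y))+o(1)\bigr)\,\iota_t(dy)\quad\text{on }[a,b].
$$
On $(1/2,1]$ we have $\lambda_t=\iota_t$ exactly. By Step 3, $\iota_t$ converges weakly on $[a,1]$ for every $a>0$. For $j\ge2$ the range $y<a$ contributes at most $a$ to $\kappa_j(t)$. So $\kappa_j(t)$ has a limit $\kappa_j$.

\emph{Step 5: identifying the limit.} By \eqref{twosided} we can write $\kappa_2=1/(1+\theta)$ with $0<\theta<\infty$. By \eqref{mix} and \eqref{second}, $(1+\theta)Q_2\sim g^2+Q_2$. Hence $(1/g)'\to1/\theta$ and $g\sim\theta T$, which is \eqref{M}.

By \eqref{Mcons}, the $j$th cumulant of $\tau/T$ tends to $\theta(j-1)!$. These are the cumulants of a gamma law, so $\e\tau^j\sim\theta(\theta+1)\cdots(\theta+j-1)T^j$. Now \eqref{mix} gives
$$
\kappa_j=\frac{\theta\,(j-1)!}{\theta(\theta+1)\cdots(\theta+j-1)}=\int y^{j-1}\beta_\theta(dy)\qquad(j\ge2).
$$
Thus $y^2\iota_t(dy)$ converges weakly to $y\,\beta_\theta(dy)$, and Lemma \ref{main} applies.
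\end{proof}

\section{Direct Billingsley under Chebyshev's Bound}\label{secdirect}

Throughout Sections \ref{estimates}--\ref{thedirect} we assume \eqref{M} and \eqref{C}, with $\rho=1$ and $0<\theta<\infty$.

\subsection{Elementary Estimates}\label{estimates}

Define
$$
A=\sum_p\sum_{k\ge1}u_p|p|^{-k}\delta_{ku_p},\qquad m=\sum_s|s|^{-1}\delta_{\log|s|},
$$
$$
F(t)=e^{-t}N(t)=\int_{[0,t]}e^{v-t}m(dv).
$$
The terms of $A$ with $k\ge2$ have finite total mass, so the hypotheses say that
\begin{equation}\label{hypA}
A([0,t])\sim\theta t,\qquad A([u,u+1])\ll1 .
\end{equation}
Unique factorization gives $v\,m(dv)=(A*m)(dv)$. For $\operatorname{Re}z>0$ put
$$
Z(z)=\zeta(1+z)=\int e^{-zv}m(dv),\qquad A_j(z)=\int u^{j-1}e^{-zu}A(du),
$$
so that $-Z'/Z=A_1$. Let $Z_t=Z(1/t)$. It increases with $t$, and $m([0,t])\le eZ_t$. Since $A_1(z)\sim\theta/z$ as $z\downarrow0$, we have $Z_{\delta t}\sim\delta^\theta Z_t$ for fixed $\delta>0$.

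The convolution identity and \eqref{hypA} give $m([v-1,v])\ll Z_v/v$ for $v\ge2$. Hence $\int_{[0,t]}(1+t-v)e^{v-t}m(dv)\ll Z_t/t$. As $(A*F)(t)=\int_{[0,t]}ve^{v-t}m(dv)$, we obtain for $t\ge1$
\begin{equation}\label{upper}
F(t)\ll Z_t/t,\qquad(A*F)(t)=tF(t)+O(Z_t/t).
\end{equation}
Expanding $F$ and using \eqref{hypA} also gives
\begin{equation}\label{giant}
\int_{u\ge(1-\delta)t}F(t-u)A(du)\ll m([0,\delta t])\ll Z_{\delta t}.
\end{equation}
Splitting at $(1-\delta)t$, and using \eqref{upper} and \eqref{giant}, we see that
\begin{equation}\label{negl}
0\le A'\le A,\quad A'([0,t])=o(t)\qquad\Longrightarrow\qquad(A'*F)(t)=o(Z_t).
\end{equation}

\subsection{A Local Limit Lemma}

The function $F$ need not be regularly varying, because the $u_p$ may lie close to a lattice. To measure this, put
$$
D_t(\xi)=\log\frac{Z_t}{|Z(1/t+i\xi)|}=\int e^{-u/t}(1-\cos\xi u)\frac{A(du)}u .
$$
Let $D_\infty$ be the increasing limit as $t\to\infty$, and let $\cG=\{\gamma\in\R:D_\infty(\gamma)<\infty\}$. Since $D_t(\xi\pm\xi')\le2D_t(\xi)+2D_t(\xi')$, the set $\cG$ is a group.

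\begin{lemma}\label{arcs}
\begin{itemize}
\item[(a)] Either $\cG=\{0\}$ or $\cG=(2\pi/h)\Z$ for some $h>0$.
\item[(b)] Given $M,\eps>0$ there is a $B$ such that, for large $t$, we have $|Z(1/t+i\xi)|\le\eps Z_t$ whenever $|\xi|\le M$ and $\operatorname{dist}(\xi,\cG)>B/t$.
\item[(c)] For $\gamma\in\cG$, uniformly for bounded $z$ with $\operatorname{Re}z=1$,
$$
A_j(z/t+i\gamma)\sim\theta(j-1)!\,(t/z)^j,\qquad Z(z/t+i\gamma)\sim z^{-\theta}Z(1/t+i\gamma).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $0<\delta<1$, $\xi\ne0$ and $U\ge1/|\xi|$. The $u\in(U,2U]$ with $\operatorname{dist}(\xi u,2\pi\Z)\le\delta$ are covered by $O(U|\xi|)$ intervals of length $2\delta/|\xi|$. By \eqref{hypA} they have $A$-mass $O((\delta+|\xi|)U)$. For a small fixed $\delta$ and all small $\xi$ this is at most $\theta U/4$, whereas $A((U,2U])\ge\theta U/2$. So each such range with $2U\le t$ contributes $\gg1$ to $D_t(\xi)$. Thus there is a $c>0$ with
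\begin{equation}\label{low}
D_t(\xi)\ge c\log(t|\xi|)-1/c\qquad(0<|\xi|\le c).
\end{equation}
In particular $\cG$ is discrete, which is (a).

If (b) fails, there are $t_n\to\infty$ and $\xi_n\to\gamma$ with $D_{t_n}(\xi_n)$ bounded and $t_n\operatorname{dist}(\xi_n,\cG)\to\infty$. Fatou's lemma gives $\gamma\in\cG$. But then $D_{t_n}(\xi_n-\gamma)\le2D_{t_n}(\xi_n)+2D_\infty(\gamma)$ is bounded, contradicting \eqref{low}.

For $\gamma\in\cG$, partial summation gives $\int_{[0,t]}(1-\cos\gamma u)A(du)=o(t)$. By Cauchy--Schwarz, $\int_{[0,t]}|1-e^{-i\gamma u}|A(du)=o(t)$. So the first assertion of (c) reduces to the case $\gamma=0$, where it follows from \eqref{hypA}. The second follows by integrating $-Z'/Z=A_1$.
\end{proof}

Let $V_t$ be $\log|s|$ under the zeta law with $\sigma=1+1/t$. If $\cG=\{0\}$, let $\eta_t$ be Lebesgue measure on $\R$. Otherwise let it be the $h$-periodic measure
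$$
\eta_t(I)=h\sum_{n\in\Z}\p(t-V_t+nh\in I).
$$
For $j\ge1$, let $\chi_{j,t}$ be the image under $v\mapsto t-v$ of
$$
t^{-j}Z_t^{-1}e^{-v/t}\,\bigl((u^{j-1}A)*A*m\bigr)(dv).
$$
Both $\eta_t$ and $\chi_{j,t}$ give uniformly bounded mass to unit intervals. For $\chi_{j,t}$, use \eqref{hypA} on the middle factor and the total masses of the other two.

\begin{lemma}\label{local}
If $\eta_t\to\eta$ vaguely along a sequence $t\to\infty$, then $\chi_{j,t}\to c_j\eta$ vaguely along it, where $c_j=\theta^2(j-1)!/(e\,\Gamma(j+1+\theta))$.
\end{lemma}
\begin{proof}
Because of the uniform bounds, it suffices to test against Schwartz functions $\psi$ for which $\hat\psi(\xi)=\int\psi(r)e^{-i\xi r}dr$ is supported in some $[-M,M]$. Fourier inversion gives
\begin{equation}\label{inv}
\int\psi\,d\chi_{j,t}=\frac1{2\pi t^jZ_t}\int\hat\psi(\xi)e^{i\xi t}\,(A_jA_1Z)(1/t+i\xi)\,d\xi .
\end{equation}
Convolve $u^{j-1}e^{-u/t}A(du)$ with the indicator of $[0,1/M]$, and apply Plancherel's theorem and \eqref{hypA}. This yields
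$$
\int_{-M}^M|A_j(1/t+i\xi)|^2d\xi\ll\int_0^\infty(1+u)^{2j-2}e^{-2u/t}du\ll t^{2j-1}.
$$
By Cauchy--Schwarz and Lemma \ref{arcs}(b), the $\xi$ with $\operatorname{dist}(\xi,\cG)>B/t$ contribute $O(\eps)$ to \eqref{inv}.

Near each of the finitely many relevant $\gamma\in\cG$, put $\xi=\gamma+y/t$. By Lemma \ref{arcs}(c), the range $|y|\le B$ contributes
$$
\hat\psi(\gamma)e^{i\gamma t}\,\frac{Z(1/t+i\gamma)}{Z_t}\cdot\frac{\theta^2(j-1)!}{2\pi}\int_{-B}^B\frac{e^{iy}\,dy}{(1+iy)^{j+1+\theta}}+o(1).
$$
As $B\to\infty$ the factor after the dot tends to $c_j$, by Fourier inversion for the gamma density. Also $Z(1/t+i\gamma)/Z_t=\e\,e^{-i\gamma V_t}$. Hence, by Poisson summation when $\cG\neq\{0\}$,
$$
\int\psi\,d\chi_{j,t}=c_j\sum_{\gamma\in\cG}\hat\psi(\gamma)\,\e\,e^{i\gamma(t-V_t)}+o(1)=c_j\int\psi\,d\eta_t+o(1).\qedhere
$$
\end{proof}

\subsection{The Direct Theorem}\label{thedirect}

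\begin{theorem}\label{direct}
Suppose that $\cS$ satisfies \eqref{M} and \eqref{C} with $0<\rho,\theta<\infty$. Then $L(x)\Rightarrow{\rm PD}(\theta)$.
\end{theorem}
\begin{proof}
We evaluate $((u^{j-1}A)*A*F)(t)$ in two ways: from the definition of $\chi_{j,t}$, and by applying \eqref{upper} to $A*F$. In the second, the error is $O(t^{j-1}Z_t\log t)$. So
\begin{equation}\label{moments}
\frac1{t^jZ_t}\int u^{j-1}(t-u)F(t-u)A(du)=e\int_{[0,\infty)}e^{-(1+1/t)r}\chi_{j,t}(dr)+o(1).
\end{equation}
For $j=1$ the left side is at most $tF(t)/Z_t+o(1)$. Every vague limit $\eta$ of the $\eta_t$ is either Lebesgue measure or has mass $h$ on $(0,h]$. Hence Lemma \ref{local} and \eqref{upper} give
\begin{equation}\label{order}
0<c\le\liminf\frac{tF(t)}{Z_t}\le\limsup\frac{tF(t)}{Z_t}\le C<\infty .
\end{equation}
Here $c$ depends only on $\theta$ and $\cG$, and $C$ only on the implied constant in \eqref{hypA}.

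Let $\mu_t$ be the image of $F(t-u)A(du)/(tF(t))$ under $u\mapsto u/t$. Its mass tends to $1$ by \eqref{upper}. By \eqref{negl}, applied to the higher prime powers, it differs from $y\,\iota_t(dy)$ by $o(1)$ in total variation. By Lemma \ref{main}, it therefore suffices to show that $\mu_t\to\beta_\theta$ weakly.

Take a sequence $t\to\infty$ along which $\mu_t\to\mu$, $\eta_t\to\eta$, and $tF(t)/Z_t$ converges. Suppose that
\begin{equation}\label{noatom}
\eta(\{0\})=0 .
\end{equation}
The right side of \eqref{moments} then tends to $ec_j\int_0^\infty e^{-r}\eta(dr)$. So $\int y^{j-1}(1-y)\mu(dy)$ is a fixed multiple of $(j-1)!/\Gamma(j+1+\theta)$ for all $j\ge1$. The same is true of $\beta_\theta$, so $\mu$ is proportional to $\beta_\theta$ on $[0,1)$. By \eqref{giant} and \eqref{order}, $\mu((1-\delta,1])\ll\delta^\theta$, so $\mu$ has no atom at $1$. Hence $\mu=\beta_\theta$.

It remains to deal with \eqref{noatom}. It is automatic if $\cG=\{0\}$. Otherwise let $\mathcal P'$ be the set of primes with $u_p\notin h\Z$. There are three cases.

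\emph{Case 1: $\sum_{p\in\mathcal P'}1/|p|=\infty$.} Let $r_p\in(-h/2,h/2]$ be the residue of $u_p$ modulo $h$. Since $2\pi/h\in\cG$, the primes with $|r_p|>\eps$ have a finite sum of $1/|p|$, for each $\eps>0$. So, given $\Lambda\ge1$, there is a finite set of primes whose residues all have the same sign, with $0<|r_p|\le h/\Lambda^2$ and $\Lambda\le\sum1/|p|\le\Lambda+1$.

Put $\Sigma=\sum|r_p|K_{p,1}$, summed over this set. Modulo $h$, the variable $V_t$ is $\pm\Sigma$ plus an independent variable. Markov's inequality gives $\p(\Sigma\ge h)\le2/\Lambda$. By Lemma \ref{anti}, for large $t$ every sufficiently short arc of $\R/h\Z$ contains $V_t$ with probability $O(\Lambda^{-1/2})$. As $\Lambda$ is arbitrary, \eqref{noatom} holds.

\emph{Case 2: $\mathcal P'$ is empty.} For $t\in h/2+h\Z$ the measure $\eta_t$ is supported on $h/2+h\Z$. So \eqref{noatom} holds, and $\mu_t\to\beta_\theta$ along these $t$. Since $\cS_t$ depends only on $\lfloor t/h\rfloor$, we get \eqref{one} for all $t$.

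\emph{Case 3: $\sum_{p\in\mathcal P'}1/|p|<\infty$.} Write $s=s's''$, with $s'$ composed of primes in $\mathcal P'$ and $s''$ in the semigroup $\cS''$ generated by the other primes. The part $A'$ of $A$ coming from $\mathcal P'$ satisfies $A'([0,t])=o(t)$. So $\cS''$ satisfies \eqref{hypA}, has the same group $\cG$, and falls under Case 2. By \eqref{negl} and \eqref{order},
$$
\e_t\log|s'|=(A'*F)(t)/F(t)=o(t).
$$
Given $s'$, the element $s''$ is uniform on $\cS''_{t-\log|s'|}$. The PD($\theta$) limit for $\cS''$ therefore transfers to $\cS$.
\end{proof}

\subsection{Two Examples}

For semigroups satisfying \eqref{C}, Theorems \ref{converse} and \ref{direct} show that \eqref{M} is necessary and sufficient. In both examples $0<\theta<\infty$.

Let $\mathcal P$ be any set of ordinary primes with $\sum_{p\in\mathcal P}1/p=\infty$, and let $\cS$ be the semigroup it generates. Then $\rho=1$ and \eqref{C} is automatic. So $L\Rightarrow{\rm PD}(\theta)$ if and only if $\sum_{p\in\mathcal P,\,p\le x}(\log p)/p\sim\theta\log x$. Here sufficiency can also be deduced from Wirsing's theorem and Corollary \ref{regvar}.

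Next, let $\cS$ have $P_k\ll q^k/k$ primes of norm $q^k$ for each $k\ge1$, where $q>1$ and $\sum P_kq^{-k}=\infty$. Then $L\Rightarrow{\rm PD}(\theta)$ if and only if $kP_kq^{-k}\to\theta$ in the Ces\`aro sense. No aperiodicity condition is needed.

\subsection{Multiplicative Weights}

\begin{theorem}\label{weights}
Let $\alpha\ge0$ be multiplicative on $\cS$, with $\alpha(1)=1$, and choose $s\in\cS_t$ with probability proportional to $\alpha(s)$. Suppose that, for some $0<\rho,\theta<\infty$, \eqref{M} and \eqref{C} hold with each prime counted with weight $\alpha(p)$. Suppose also that, for some $0<\sigma<\rho$,
\begin{equation}\label{powers}
\sum_p\Bigl(\frac{\alpha(p)^2}{|p|^{2\sigma}}+\sum_{k\ge2}\frac{\alpha(p^k)}{|p|^{k\sigma}}\Bigr)<\infty .
\end{equation}
Then $L\Rightarrow{\rm PD}(\theta)$.
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{EG} imply these, with $\rho=d+1$ in the notation of that paper.

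\begin{proof}
Take $\rho=1$. First let $\alpha$ be completely multiplicative. Count $s$ with weight $\alpha(s)$ in $N$, $m$ and $\zeta$, and count $p^k$ with weight $\alpha(p)^k$ in $A$, $\iota_t$ and all sums over primes. By \eqref{powers}, the higher powers again give $A$ finite mass. The Euler product and the identity $v\,m(dv)=(A*m)(dv)$ remain valid. Given $p\mid s$, the cofactor again has the law at level $t-u_p$. These facts and \eqref{hypA} are all that we used in Theorem \ref{direct} and in the sufficiency half of Lemma \ref{main}, so those proofs apply unchanged.

In general, let $\alpha_B$ be completely multiplicative, with $\alpha_B(p)=\alpha(p)$ for $|p|>B$ and $\alpha_B(p)=0$ otherwise. For large $B$ it is covered by the first case, with $\theta$, $\cG$ and the constant in \eqref{hypA} independent of $B$. Let $N_B$ be its counting function. There is a $C$ independent of $B$ such that, for $t\ge t_0(B)$,
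$$
N_B(t-v)\le Ce^{-\sigma v}N_B(t)\qquad(v\ge0).
$$
For $v\le t/2$ this follows from \eqref{order}. For $v>t/2$, use also $F(t-v)\le eZ_t$.

Write $s=s's''$, with $s'$ composed of primes of norm at most $B$ and $s''$ of larger primes. The weights $\alpha$ and $\alpha_B$ agree on squarefree $s''$. Any other $s''$ is a powerful element $b\ne1$ times a coprime squarefree element. So for large $t$ the nonsquarefree $s''\in\cS_t$ have total weight, under either $\alpha$ or $\alpha_B$, at most
$$
C\sum_{b\ne1}(\alpha(b)+\alpha_B(b))|b|^{-\sigma}N_B(t)=:\eps_BN_B(t),
$$
where $b$ is composed of primes of norm greater than $B$. By \eqref{powers}, $\eps_B\to0$ as $B\to\infty$. Similarly, since $\sum_{s'}\alpha(s')|s'|^{-\sigma}<\infty$, the $s$ with $\log|s'|>\sqrt t$ have weight $o(N_B(t))$.

Thus, up to a total variation error $O(\eps_B)+o(1)$, we have $\log|s'|\le\sqrt t$, and given $s'$ the factor $s''$ has the $\alpha_B$ law on $\cS_{t-\log|s'|}$. Let $t\to\infty$ and then $B\to\infty$.
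\end{proof}

\section{Chebyshev's Bound Cannot be Relaxed}

We now show that \eqref{M} alone is not enough, even in the stronger form of Mertens' formula used in \cite{AKM}. Placing the primes near a chain of nested lattices creates high peaks in $F$. A few extra primes aimed at those peaks then dominate the count.

\subsection{One Stage of the Construction}

Fix $\theta>0$. For a nonnegative sequence $r=(r_k)_{k\ge1}$, let $\cS(r)$ have $\lceil r_ke^k\rceil$ primes of norm $e^k$ for each $k$. Call $r$ \emph{admissible} if $r_k=\theta/k$ for all large $k$. In the notation of Section \ref{estimates}, an admissible $r$ has $\rho=1$ and
\begin{equation}\label{ak}
a_k:=A(\{k\})=kr_k+O\bigl((1+\sup\nolimits_iir_i)\,e^{-k/2}\bigr).
\end{equation}

\begin{lemma}\label{stage}
Let $r$ be admissible and $0<\eps<1/2$. There is a $K$ such that, for every large integer $H$, some admissible $r'$ has the following properties:
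\begin{itemize}
\item[(i)] $r'_k=r_k$ unless $H<k\le KH$, and $kr'_k\le K$ in that range;
\item[(ii)] $|\sum_{k\le n}(r'_k-r_k)|\le\eps$ for all $n$;
\item[(iii)] in $\cS(r')$, $\p_t(L_1\ge1-\eps)\ge1-\eps$ for some $t\in(H,KH]$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an integer $w\ge\max(4,\theta/\eps)$. A large integer $J$ will be chosen below, independently of $H$. Put $h_j=2^jJH$ and $T=wh_J$.

\emph{Rearranging the primes.} For $0\le j<J$, cut $(wh_j,wh_{j+1}]$ into $w$ blocks of $h_j$ consecutive integers. In each block, spread the total of $r$, which is at most $\theta/w\le\eps$, evenly over the last $H$ integers. Call the result $\tilde r$, and work in $\cS(\tilde r)$.

In the altered range $k\tilde r_k\le\theta2^JJ$, so $\sup_ka_k\le K_1$ with $K_1$ independent of $H$. Mass has moved by at most a proportion $1/w$ of its position. Hence, for large $H$,
\begin{equation}\label{crude}
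\theta n/2\le A([0,n])\le2\theta n\quad(n\ge H),\qquad A_1(z)\le4\theta/z\quad(0<z\le1/H).
\end{equation}

\emph{Large Fourier coefficients.} Let $0\le j<J$ and $|\xi-2\pi/h_j|\le1/T$. We bound
$$
D_T(\xi)=\sum_k\frac{a_k}k\,e^{-k/T}(1-\cos\xi k)
$$
in three ranges. The terms $k\le wh_j$ give at most $|\xi|A([0,wh_j])\le16\theta w$. The terms $k>T$ give at most $2A_1(1/T)/T\le8\theta$. If $wh_j<k\le T$ and $\tilde r_k\ne0$, then $k$ is within $H$ of a multiple of $h_j$, so $1-\cos\xi k\le2\pi/J+k/T$. The $\tilde r$-mass of this range is at most $\theta J$. By \eqref{ak} and \eqref{crude}, it gives at most $2\pi\theta+2\theta+o(1)$ as $H\to\infty$.

Put $q_k=\p(V_T=k)$. We have shown that $|\sum_kq_ke^{-i\xi k}|\ge c$ on $J$ disjoint subintervals of $(0,2\pi)$, each of length $2/T$. Here $c>0$ depends only on $\theta$ and $w$.

\emph{Peaks.} We have $\p(V_T>T/\delta)\le4\theta\delta$ and
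$$
\p(V_T\le\delta T)\le\exp\Bigl(-e^{-1}\sum_{\delta T<k\le T}a_k/k\Bigr).
$$
By \eqref{crude}, each range $(n,8n]$ with $n\ge H$ contributes at least $\theta/4$ to the last sum. So there is a $\delta\in(0,1)$, depending only on $\theta$ and $c$, for which the two probabilities total at most $c/2$, once $J$ is so large that $\delta T\ge H$. Parseval's identity now gives
$$
\sum_{\delta T<k\le T/\delta}q_k^2\ge\frac1{2\pi}\cdot\frac{2J}T\cdot\frac{c^2}4=\frac{2\Lambda}T,\qquad\Lambda:=\frac{Jc^2}{8\pi}.
$$
Let $E$ be the set of $k$ in this range with $q_k>\Lambda/T$. The other $k$ contribute at most $\Lambda/T$. Also $kq_k=\sum_ia_ie^{-i/T}q_{k-i}\le K_1$. It follows that $|E|\ge\Lambda\delta^2T/K_1^2$. For $k\in E$,
\begin{equation}\label{peak}
N(k)\ge e^km(\{k\})\ge e^kq_kZ_T\ge\Lambda e^kZ_T/T .
\end{equation}

\emph{Extra primes.} Put $T'=\lceil T/(\delta\eps)\rceil$. By \eqref{crude}, $Z_{T'}\le(T'/T)^{4\theta}Z_T$. Averaging over $(T',2T']$, we find an integer $t$ in this range with
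\begin{equation}\label{valley}
F(t)\le2m([0,2T'])/T'\le C_1Z_T/T ,
\end{equation}
where $C_1$ depends only on $\theta,\delta,\eps$. Now fix $J$ so large that $\Lambda\ge2C_1/\eps^2$.

Obtain $r'$ from $\tilde r$ by adding $\eps/|E|$ at each index $t-k$ with $k\in E$. These indices exceed $(1-\eps)t>T$. Property (ii) follows, and (i) follows from the lower bound on $|E|$.

For large $H$, at least $\eps e^{t-k}/(2|E|)$ new primes have norm $e^{t-k}$. By \eqref{peak} and \eqref{valley}, the number of products of a new prime and an old element, with norm at most $e^t$, is at least
$$
\sum_{k\in E}\frac{\eps e^{t-k}}{2|E|}\,N(k)\ge\frac{\eps\Lambda e^tZ_T}{2T}\ge\frac{N(t)}\eps .
$$
Only $N(t)$ elements of norm at most $e^t$ have no new prime factor. All the others have $L_1\ge1-\eps$, which proves (iii).
\end{proof}

\subsection{The Counterexample}

\begin{theorem}\label{sharp}
Let $\theta>0$ and let $\omega(x)\to\infty$. There are a normed arithmetic semigroup $\cS$ and a constant $B$ such that, as $x\to\infty$,
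$$
\pi_\cS(x)\ll\omega(x)\frac x{\log x},\qquad\sum_{|p|\le x}\frac1{|p|}=\theta\log\log x+B+o(1),
$$
and yet $L_1(x)$ has no limit law. Along a sequence $x\to\infty$, we have $L_1(x)\to1$ in probability.
\end{theorem}
\begin{proof}
Start from $r_k=\theta/k$, and apply Lemma \ref{stage} repeatedly with $\eps_i=2^{-i-1}$. At stage $i$, choose $H_i$ beyond all earlier changes, and so large that $\omega(x)\ge K_i$ for $x\ge e^{H_i}$. Let $r$ be the limiting sequence and $\cS=\cS(r)$.

Property (i) gives $\max_{k\le\log x}kr_k\ll\omega(x)$, and hence the bound on $\pi_\cS$. By (ii) and $\sum\eps_i<\infty$, the series $\sum(r_k-\theta/k)$ converges. This gives the Mertens formula, and so \eqref{M} with $\rho=1$. Later stages do not affect (iii), so $L_1\to1$ in probability along a sequence.

The only possible limit law is therefore $\delta_1$. That would force $\kappa_2(t)\to1$, and then $Q_2/\e\tau^2\to1$ by \eqref{mix}. But by \eqref{Mcons} and \eqref{second}, this ratio tends to $1/(1+\theta)$.
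\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.

\bibitem{AKM} R. Arratia, F. Kochman and V. S. Miller, Extensions of Billingsley's theorem via multi-intensities, arXiv:1401.1555.

\bibitem{BN} A. D. Barbour and B. Nietlispach, Approximation by the Dickman distribution and quasi-logarithmic combinatorial structures, arXiv:1007.5269.

\bibitem{BR} A. Bharadwaj and B. Rodgers, Large prime factors of well-distributed sequences, arXiv:2402.11884.

\bibitem{Bil} P. Billingsley, On the distribution of large prime divisors, \emph{Period. Math. Hungar.} 2 (1972), 283--289.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DMV} G. Debruyne, F. Maes and J. Vindas, Hal\'asz's theorem for Beurling generalized numbers, arXiv:1902.03870.

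\bibitem{DFY} G. De Lauri, D. Fretwell and J. Ye, On smooth elements in arithmetic semigroups, arXiv:2609.29748.

\bibitem{DG} P. Donnelly and G. Grimmett, On the asymptotic distribution of large prime factors, \emph{J. London Math. Soc.} (2) 47 (1993), 395--404.

\bibitem{EG} D. Elboim and O. Gorodetsky, Multiplicative arithmetic functions and the generalized Ewens measure, \emph{Israel J. Math.} (2024); arXiv:1909.00601.

\bibitem{Hal} G. Hal\'asz, \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen, \emph{Acta Math. Acad. Sci. Hungar.} 19 (1968), 365--403.

\bibitem{Kno} J. Knopfmacher, \emph{Abstract Analytic Number Theory}, North-Holland, 1975.

\bibitem{Luk} E. Lukacs, A characterization of the gamma distribution, \emph{Ann. Math. Statist.} 26 (1955), 319--324.

\bibitem{Wir} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 411--467.

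\end{thebibliography}

\section*{Keywords}
\raggedright\tt
Poisson-Dirichlet, Billingsley, arithmetic semigroup, Beurling primes, Mertens, Chebyshev, converse theorem

\end{document}
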